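# The Fujita problem in an arbitrary domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when u_t = Δu + (1+t)^σ u^p, with zero Dirichlet data, has a global positive solution in an arbitrary domain of ℝ^N. No regularity, geometric condition or heat kernel bound is assumed. Apart from one exponent in the plane, the criterion is a test on the Green function, and it is equivalent to the solvability of an elliptic inequality. At the remaining exponent the criterion is an integral test on harmonic measure. The Green function test also gives, up to constants independent of the domain, the largest amplitude that survives until a given time. We show by an example that Meier's sufficient condition for global existence is not necessary.

## 1. Introduction

Let Ω ⊂ ℝ^N, N ≥ 2, be open and connected. Let p > 1, α = p−1 and σ > −1. Consider

$$u_t=\Delta u+(1+t)^\sigma u^p\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0\ge0. \tag{1}$$

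Fujita's equation is the case σ = 0. A *solution* on (0,T) is a nonnegative, a.e. finite solution of the Duhamel equation for the Dirichlet heat semigroup $e^{t\Delta_\Omega}$. We say that (1) *has a global solution* if it has a solution on (0,∞) for some u₀ that is not a.e. zero. The Fujita problem is to decide when this happens.

### Previous results

The answer is known in special geometries: ℝ^N [F, H, KST], cones [BL, LM], and exterior domains [BL, P, IS].

For a general domain, Meier [M] proved two one-sided tests in 1990. Global solutions exist if, for some bounded nonzero u₀ ≥ 0,

$$\int_0^\infty(1+t)^\sigma\|e^{t\Delta_\Omega}u_0\|_\infty^{\alpha}\,dt<\infty. \tag{2}$$

They do not exist if $\limsup_{t\to\infty}t^{1+\sigma}\|e^{t\Delta_\Omega}u_0\|_\infty^\alpha=\infty$ for every such u₀. These tests locate the critical exponent, but they leave a gap that includes the classical critical cases.

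Chung and Hwang [CH] describe the search for a necessary and sufficient condition as open for decades. They solve it for *bounded* domains with general time coefficients, where Meier's integral condition turns out to be necessary.

The one-sided tests have been extended to other nonlinearities and spaces [LP, CFL, CFGL, MP]. In [MP] the critical case is reached under conservativity and heat kernel assumptions. On graphs [GHHS2] and on complete manifolds without boundary [QS], for σ = 0, divergence of $\int^\infty r\,\mathrm{vol}(B_r)^{-\alpha}dr$ excludes global solutions. The converse needs additional hypotheses, and volume does not detect a Dirichlet boundary.

There are also abstract solvability criteria for nonlinear integral equations [BP, KV]. Applied to (1), they are conditions on the full space-time heat kernel. To my knowledge, no criterion in terms of the classical potential theory of a general Ω was known.

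### New results

Translations and dilations do not affect the existence of global solutions, so assume B₂ ⊂ Ω, where B_r = B(0,r). Fix a nonzero radial $\chi\in C_c^\infty(B_1)$ with 0 ≤ χ ≤ 1. Let $G_\lambda$ be the Green operator of λ−Δ in Ω, and put

$$\rho=(1+|x|^2)^{1/2},\qquad a=\rho^{2(\sigma-\alpha)},\qquad g_\lambda=G_\lambda\chi,\qquad \Lambda_\lambda(\Omega)=\sup_{y\in\Omega}\frac{G_\lambda(a\,g_\lambda^p)(y)}{g_\lambda(y)}.$$

Set Λ₀ = ∞ if Ω has no Green function. Let ε(T) be the supremum of those ε ≥ 0 for which (1) with u₀ = εχ has a solution on (0,T).

If α > 2(1+σ)/N, then (2) holds in every domain. The next two theorems cover all other cases.

**Theorem 1.** *Let α < 1+σ. The following are equivalent.*

1. *Problem (1) has a global solution.*
2. *The inequality −ΔU ≥ aU^p has a nonzero nonnegative distributional solution $U\in L^p_{loc}(\Omega)$.*
3. *Λ₀(Ω) < ∞.*

*Moreover, there are c, C > 0 depending only on N, p, σ, χ such that*

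$$c\,\Lambda_{1/T}(\Omega)^{-1/\alpha}\le\varepsilon(T)\le C\,\Lambda_{1/T}(\Omega)^{-1/\alpha}\qquad(1\le T\le\infty). \tag{3}$$

The equivalence of statements 2 and 3 is of a known type [BC, GV, GHHS1]. Their equivalence with statement 1 is new, as is (3).

Let ω(r) be the probability that Brownian motion from 0 reaches {|x| = r} before leaving Ω.

**Theorem 2.** *Let N = 2 and α = 1+σ. Then (1) has a global solution if and only if*

$$\int_2^\infty\omega(r)^\alpha\,\frac{dr}{r}<\infty.$$

We give three applications.

**Corollary 3.** *Let φ > 0 be harmonic in Ω and vanish continuously on ∂Ω. Put $W(r)=\int_{\Omega\cap B_r}\varphi\,dx$. If $\int_2^\infty r^{1+2\sigma}W(r)^{-\alpha}dr=\infty$, then (1) has no global solution.*

**Corollary 4.** *Let f map the unit disc 𝔻 conformally onto Ω ⊂ ℝ², and let α < 1+σ. Then (1) has a global solution if and only if*

$$\sup_{|\zeta|=1}\int_{\mathbb D}\frac{(1-|z|)^{p+1}}{|\zeta-z|^2}\,(1+|f(z)|)^{2(\sigma-\alpha)}\,|f'(z)|^2\,dA(z)<\infty.$$

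**Theorem 5.** *Let N = 2 and σ = 0.*

*(a) There are simply connected domains Ω^b, b ≥ 0, all with critical exponent 5/3, in which global solutions exist at p = 5/3 if and only if b > 3/2.*

*(b) For p = 4/3 there is a simply connected domain in which global solutions exist, although (2) fails for every nonzero u₀ ≥ 0.*

By (b), the characterization in [CH] does not extend to unbounded domains.

### Method

The starting point is the idea of Fino and Sobajima [FS]. For the absorption equation in an exterior domain, they measure solutions against the invariant measure φ dx, where φ is harmonic.

A general domain has no single adequate φ. We therefore use all the sub-invariant measures G(y,x) dx at once. Proposition 11 shows that, for each of them, the total mass produced by the nonlinearity is comparable to a stationary integral. The constants depend on neither y nor Ω, so the mass estimates become pointwise estimates in y. These close a bootstrap for ∫u dt.

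## 2. Preliminaries

In Sections 2–5, constants may depend on N, p, σ, χ and on indicated parameters. Unless stated otherwise, they do not depend on Ω, λ or y.

Write **τ = 1+t**. Fix λ ∈ [0,1] and drop it from G, g and Λ. Let $S(t)=e^{-\lambda t}e^{t\Delta_\Omega}$. Its kernel satisfies $0<k_t(x,z)\le\Gamma_t(x-z)$, where Γ is the Gauss kernel. Put

$$\mathcal DF(t)=\int_0^tS(t-s)F(s)\,ds.$$

For nonnegative functions, Tonelli's theorem and Jensen's inequality give

$$\int_0^\infty\mathcal DF\,dt=G\Big(\int_0^\infty F\,dt\Big),\qquad GS(t)f\le Gf,\qquad (S(t)f)^p\le S(t)(f^p). \tag{4}$$

Let (H,𝒫) denote either (λ−Δ, G) or (∂_t+λ−Δ, 𝒟). We use four standard facts.

- **Minimality.** If z ≥ 0 is smooth and Hz ≥ F ≥ 0, then z ≥ 𝒫F. This is the maximum principle on a smooth exhaustion.

- **Monotone iteration.** An a.e. finite supersolution of the Duhamel equation dominates a solution, both in Ω and in its subdomains.

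- **Testing with harmonic functions.** Let λ = 0. If Ω has a Green function, every positive harmonic φ is an increasing limit of Green potentials. Hence, for F ≥ 0,
$$GF\le Kg\quad\Longrightarrow\quad\int\varphi F\le K\int\varphi\chi. \tag{5}$$

- **Exit estimate.** If B = B(x,r) does not meet B₁, then
$$g(x)\le S(t)(1_Bg)(x)+\frac{2Nt}{r^2}\sup_{\overline B\cap\Omega}g. \tag{6}$$
To see this, stop Brownian motion (with generator Δ) at time t or on leaving B. By Doob's inequality it leaves B by time t with probability at most 2Nt/r².

The next lemma uses the concavity argument of Brezis and Cabré [BC]; see also [GV].

**Lemma 6.** *Let Ω be bounded. Let h, q > 0 be smooth and bounded (on bounded time intervals, in the parabolic case), with Hh ≥ 0. If an a.e. finite u ≥ 0 satisfies u ≥ h + 𝒫(qu^p), then 𝒫(qh^p) ≤ h/α.*

*Proof.* Put $u_1=h$ and $u_{n+1}=h+\mathcal P(qu_n^p)$. These functions are smooth, increase with n, and are at most u. Thus $u_n/u_{n+1}\to1$ a.e.

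Let $\Phi(r)=(1-r^{-\alpha})/\alpha$. The function (h,u) ↦ hΦ(u/h) is concave and homogeneous of degree one. With $r=u_{n+1}/h\ge1$, the chain rule gives

$$H\big(h\Phi(r)\big)\ge\big(\Phi(r)-(r-1)\Phi'(r)\big)Hh+\Phi'(r)\,qu_n^p\ge qh^p(u_n/u_{n+1})^p.$$

Since 0 ≤ hΦ(r) ≤ h/α, minimality and Fatou's lemma finish the proof. ∎

For R > 2, let Ω_R be the component of Ω ∩ B_R containing 0.

**Lemma 7.** *We have Λ(Ω) ≥ c, and $\Lambda(\Omega)\le\sup_R\Lambda(\Omega_R)\le2^p\Lambda(\Omega)/\alpha$. Statements 2 and 3 of Theorem 1 are equivalent.*

*Proof.* When g is finite, symmetry and Jensen's inequality give

$$\Lambda\int\chi g\ge\int\chi\,G(ag^p)=\int ag^{p+1}\ge c\Big(\int\chi g\Big)^{p+1}.$$

Since B₂ ⊂ Ω, we have ∫χg ≥ c, so Λ ≥ c.

If sup_R Λ(Ω_R) < ∞, the same inequality on Ω_R bounds ∫χg uniformly in R. Hence Ω has a Green function, and monotone convergence gives Λ(Ω) ≤ sup_R Λ(Ω_R).

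Suppose Λ(Ω) < ∞, and put $\delta^\alpha=2^{-p}/\Lambda(\Omega)$. Then U = 2δg satisfies

$$U\ge\delta g+G(aU^p). \tag{7}$$

This inequality persists on Ω_R, so Lemma 6 gives $\Lambda(\Omega_R)\le1/(\alpha\delta^\alpha)$. For λ = 0, the right side of (7) is a solution of the inequality in statement 2.

Conversely, let Ũ be as in statement 2. It is superharmonic and bounded below by a positive constant on B₁. The Riesz decomposition gives Ũ ≥ G(aŨ^p). Since 1/2 > 2^{−p}, the function U = Ũ/2 satisfies (7) for some δ > 0. Lemma 6 again bounds Λ(Ω_R) uniformly in R. ∎

## 3. Three estimates for sub-invariant measures

In Sections 3 and 4, Ω is bounded and f ≥ 0 is bounded. Fix y ∈ Ω and write

$$\langle f\rangle=Gf(y)=\int_\Omega G(y,x)f(x)\,dx.$$

By (4), ⟨S(t)f⟩ ≤ ⟨f⟩.

**Lemma 8.** *Let b ∈ ℝ, 0 ≤ t ≤ L, and M = (1+ρ²/L)^b. Then*

$$M\,(S(t)f)^p\le C_b\,S(t)(Mf^p).$$

*Proof.* Hölder's inequality gives $(S(t)f)^p\le S(t)(Mf^p)\,(\Gamma_t*M^{-1/\alpha})^\alpha$. Since ρ is 1-Lipschitz,

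$$M(z)^{-1/\alpha}\le C_b\,M(x)^{-1/\alpha}(1+|x-z|^2/L)^{|b|/\alpha}.$$

Hence $\Gamma_t*M^{-1/\alpha}\le C_bM^{-1/\alpha}$. ∎

The next proof adapts the Bellman function proof of the Carleson embedding theorem.

**Lemma 9.** *For 0 < β < 1 and L > 0,*

$$\int_0^L\big\langle\rho^{-2\beta}(S(t)f)^p\big\rangle\,dt\le C_\beta L^{1-\beta}\langle f^p\rangle.$$

*Proof.* Let V = ρ^{−2β}. Since 2β < N, we have $\Gamma_t*V\le C_\beta t^{-\beta}$. For a suitable $K=C_\beta L^{1-\beta}$, the function

$$M=K+\int_0^t\Gamma_s*V\,ds$$

therefore satisfies K ≤ M ≤ 2K for t ≤ 2L. Also (∂_t−Δ)M = V.

Let z = S(t)f, which we may assume positive. The function $(z,M)\mapsto z^pM^{-\alpha}$ is convex, so

$$(\partial_t+\lambda-\Delta)(z^pM^{-\alpha})\le-\alpha z^pM^{-p}V.$$

By (4), the function $K^{-\alpha}S(t)(f^p)-z^pM^{-\alpha}$ is nonnegative. Applying minimality to it gives

$$\mathcal D\big(1_{\{t<L\}}Vz^p\big)(t)\le(2^pK/\alpha)\,S(t)(f^p)$$

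for t ≤ L. The semigroup property extends this to all t. Integrate over t ∈ (0,∞) and evaluate at y. ∎

Let S\*(t) be the integral operator with kernel $k_t^*(x,z)=\sup_{t/2\le s\le t}k_s(x,z)$. The next lemma takes the place of a parabolic Harnack inequality. Its use of time derivatives is in the spirit of Davies [D].

**Lemma 10.** *We have $\langle(S^*(t)f)^p\rangle\le C\langle f^p\rangle$.*

*Proof.* The eigenfunction expansion and the Cauchy–Schwarz inequality give

$$|\partial_t^nk_t(x,z)|\le C_nt^{-n}\big(k_{t/2}(x,x)\,k_{t/2}(z,z)\big)^{1/2}\le C_nt^{-n-N/2}.$$

So $F(s)=t^{N/2}k_{st}(x,z)$ and $F^{(n)}$ are bounded by $C_n$ on [1/2,1]. Approximating F by Taylor polynomials on intervals of length ℓ ≤ 1/2 gives

$$\sup F\le C_n\big(\ell^{-1}\|F\|_1+\ell^n\big).$$

Choosing ℓ comparable to $\|F\|_1^{1/(n+1)}$ gives $\sup F\le C_n\|F\|_1^{n/(n+1)}$.

Fix n with n/(n+1) > 1/p, and put $\bar k=\int_{1/2}^1k_{st}\,ds$. Then $\|F\|_1=t^{N/2}\bar k\le Ce^{-|x-z|^2/4t}$, and therefore

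$$k_t^*\le C\,\bar k^{1/p}\big(t^{-N/2}e^{-c|x-z|^2/t}\big)^{1-1/p}.$$

Hölder's inequality now gives $(S^*(t)f)^p\le C\int_{1/2}^1S(st)(f^p)\,ds$. Apply ⟨·⟩. ∎

## 4. The mass production is a stationary integral

**Proposition 11.** *Let α < 1+σ. Let v ≥ 0 be measurable, with v(0) = εχ and*

$$v(t)\le\frac{1+t}{1+s}\,S(t-s)v(s)\qquad(0\le s\le t). \tag{8}$$

*Put*

$$U=\int_0^\infty v\,dt,\qquad I=\int_0^\infty\tau^\sigma\langle v^p\rangle\,dt,\qquad E=\langle aU^p\rangle,\qquad e_0=\varepsilon^pg(y).$$

*Then E ≤ C(I+e₀) and I ≤ C(E+e₀).*

*Proof.* Since Ω is bounded, (8) shows that v decays exponentially. All integrals below are therefore finite.

Fix b = p+σ+2, and fix β ∈ (0,1) with σ+β > α. This is where α < 1+σ is used. By (8) with s = 0 and Lemma 8,

$$\langle\rho^{2b}v(t)^p\rangle\le C(t_0)\,e_0\qquad(t\le t_0). \tag{9}$$

Steps 1 and 2 show that I is concentrated where ρ² is comparable to τ.

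**Step 1.** We claim that

$$J:=\int_0^\infty\tau^\sigma\big\langle(\rho^2/\tau)^bv^p\big\rangle\,dt\le C(I+e_0).$$

Let 0 < δ < 1. For τ ≥ 1/δ define s by 1+s = δτ. By (8) and Lemma 8 with L = τ,

$$\big\langle(\rho^2/\tau)^bv(t)^p\big\rangle\le C\delta^{-p}\Big\langle\Big(1+\delta^b\frac{\rho^{2b}}{(1+s)^b}\Big)v(s)^p\Big\rangle,$$

where C does not depend on δ. We have $\tau^\sigma dt=\delta^{-\sigma-1}(1+s)^\sigma ds$. Using (9) for τ < 1/δ, we obtain

$$J\le C_\delta(I+e_0)+C\delta^{\,b-p-\sigma-1}J=C_\delta(I+e_0)+C\delta J.$$

Choose δ small and absorb the last term.

**Step 2.** We claim that

$$J':=\int_0^\infty\tau^\sigma\big\langle(\tau/\rho^2)^\beta v^p\big\rangle\,dt\le C(I+e_0).$$

By (8) and Lemma 9,

$$\int_s^{2s}\langle\rho^{-2\beta}v(t)^p\rangle\,dt\le Cs^{1-\beta}\langle v(s)^p\rangle.$$

Multiply by $s^{\sigma+\beta-1}$ and integrate over s ≥ 1. This bounds the part t ≥ 2 of J′ by CI. For t < 2 use (9).

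**Step 3: the bound for E.** Let $\mu(z)=z^{\sigma+\beta}+z^{\sigma-b}$. Since σ+β > α and b > σ, the integral $\int_0^\infty\mu^{-1/\alpha}dz$ is finite. Hölder's inequality in t gives

$$U^p\le C\rho^{2\alpha}\int_0^\infty v^p\,\mu(\tau/\rho^2)\,dt.$$

Multiply by $a=\rho^{2\sigma-2\alpha}$ and apply ⟨·⟩. This gives E ≤ C(J+J′) ≤ C(I+e₀).

**Step 4: the bound for I.** For a function w of time write $\bar w(t)=\frac4t\int_{t/4}^{t/2}w(s)\,ds$. By (8), v(t) ≤ 4S\*(t)v(s) for t/4 ≤ s ≤ t/2. Average over s and use Lemma 10:

$$\langle v(t)^p\rangle\le C\langle\bar v(t)^p\rangle.$$

For A > 1 split v = v₁+v₂, where v₁ is the restriction of v to {A⁻¹ ≤ τ/ρ² ≤ A}.

For t ≥ 1 we have $\bar v_1\le4U/t$. Moreover $\bar v_1$ vanishes unless ρ²/(2A) ≤ t ≤ 4Aρ². Since σ+1−p = σ−α, it follows that

$$\int_1^\infty\tau^\sigma\langle\bar v_1^{\,p}\rangle\,dt\le C_AE.$$

By Jensen's inequality and Fubini's theorem,

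$$\int_1^\infty\tau^\sigma\langle\bar v_2^{\,p}\rangle\,dt\le C\int_0^\infty\tau^\sigma\langle v_2^p\rangle\,dt\le C(A^{-b}J+A^{-\beta}J').$$

Using (9) for t < 1, and then Steps 1 and 2, we get

$$I\le Ce_0+C_AE+C(A^{-b}+A^{-\beta})(I+e_0).$$

Choose A large and absorb the term containing I. ∎

## 5. Proof of Theorem 1

First, for every p, a global solution exists if and only if ε(∞) > 0. Indeed, if u is a global solution, then $e^{\Delta_\Omega}u_0$ dominates a positive multiple of χ. Also (2+t)^σ ≥ τ^σ/2. Hence $2^{-1/\alpha}u(t+1)$ is a supersolution with datum εχ for some ε > 0.

By Lemma 7, it remains to prove (3). Put λ = 1/T.

### The upper bound in (3)

Suppose (1) with datum εχ has a solution on (0,T). Work in Ω_R. Let S₀ and 𝒟₀ be the operators with λ = 0, and put w = S₀(t)χ. Lemma 6 gives

$$\mathcal D_0(\tau^\sigma w^p)\le\frac{w}{\alpha\varepsilon^\alpha}\qquad(t<T). \tag{10}$$

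By (4), the left side is at least $w(t)^p\int_0^t(1+s)^\sigma ds$. Taking t = 1/2 shows that ε ≤ C.

If T < ∞, let t ↑ T and use the monotonicity of ‖w(t)‖_∞. This gives

$$\|w(s)\|_\infty^\alpha\le C\varepsilon^{-\alpha}T^{-1-\sigma}\qquad(s\ge T).$$

Also $\int_T^\infty(1+s)^\sigma e^{-\alpha s/T}ds\le CT^{1+\sigma}$.

Use (10) and the semigroup property for s < T, and the last two bounds for s ≥ T. For all t > 0 we obtain

$$\int_0^tS_0(t-s)\big[(1+s)^\sigma e^{-\alpha\lambda s}w(s)^p\big]\,ds\le C\varepsilon^{-\alpha}w(t).$$

Multiply by $e^{-\lambda t}$ and integrate in t. With $v=e^{-\lambda t}w=S(t)\chi$, the result is

$$G\Big(\int_0^\infty\tau^\sigma v^p\,dt\Big)\le C\varepsilon^{-\alpha}g\qquad\text{in }\Omega_R. \tag{11}$$

Up to this point we have not used α < 1+σ.

Now apply Proposition 11 to v, for which U = g. It gives $\Lambda(\Omega_R)\le C(\varepsilon^{-\alpha}+1)\le C\varepsilon^{-\alpha}$. Lemma 7 gives the same bound for Λ(Ω).

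### Decay of g

Put m = (1+σ)/α and κ = 2m−2 > 0. Note that $\rho^2a=\rho^{\kappa\alpha}$.

**Lemma 12.** *If Ω is bounded and Λ < ∞, then $g\le C\Lambda^{1/\alpha}\rho^{-\kappa}$.*

*Proof.* Let A = sup ρ^κ g, which is finite. We use the inequality

$$\int_0^\infty S(t)(ag^p)(x)\,dt\le\Lambda g(x).$$

Let |x| ≥ 3, B = B(x,|x|/2) and η > 0. The weight a is comparable to a(x) on B. So for some t ≤ η|x|²,

$$\big(S(t)(1_Bg)(x)\big)^p\le\frac{C\,S(t)(ag^p)(x)}{a(x)}\le\frac{C\Lambda g(x)}{\eta|x|^2a(x)}\le C\eta^{-1}\Lambda A\,\rho(x)^{-\kappa p}.$$

By (6),

$$\rho(x)^\kappa g(x)\le C(\Lambda A/\eta)^{1/p}+C\eta A.$$

Now let |x| < 3 and t ≤ 1. Then g(x) ≤ 1+S(t)g(x). Lemma 8 with L = 1 gives $(S(t)g(x))^p\le C\,S(t)(ag^p)(x)$, and this is at most CΛA for some such t.

Taking η small, we conclude that $A\le C+C(\Lambda A)^{1/p}$. Since Λ ≥ c, the lemma follows. ∎

### The lower bound in (3)

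Assume first that Ω is bounded and $\varepsilon^\alpha\Lambda\le c_0$, where c₀ is a small constant. By Lemma 7, ε is then small too. Let u be the maximal solution, locally bounded in time, of

$$u=\varepsilon S(t)\chi+\mathcal D(\tau^\sigma u^p). \tag{12}$$

For t₁ in its interval of existence, switch off the source after time t₁:

$$v=\varepsilon S(t)\chi+\mathcal D\big(1_{\{t<t_1\}}\tau^\sigma u^p\big),\qquad U_{t_1}=\int_0^\infty v\,dt=\varepsilon g+G\Big(\int_0^{t_1}\tau^\sigma u^p\,dt\Big).$$

Thus v = u for t ≤ t₁. Consider the bootstrap hypothesis

$$X:=\sup_{t\le t_1}\tau^m\|u(t)\|_\infty\le1,\qquad U_{t_1}\le2\varepsilon g. \tag{13}$$

Under (13), v solves a linear equation with potential $1_{\{t<t_1\}}\tau^\sigma u^\alpha\le1/\tau$. Hence v satisfies (8).

*Improving the second bound.* Proposition 11, applied at each y, gives

$$U_{t_1}\le\varepsilon g+C\,G(aU_{t_1}^p)+C\varepsilon^pg\le\varepsilon g+C\varepsilon^p\Lambda g\le\tfrac32\varepsilon g.$$

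*Improving the first bound.* For t ≤ 1, (8) gives v ≤ 2ε. For 1 ≤ t ≤ t₁, averaging (8) gives $u(t)\le C\,\Gamma_t*\bar v(t)$. Split this convolution at $|z|=\delta\sqrt t$. In the inner region use $\bar v\le CXt^{-m}$. In the outer region use $\bar v\le4U_{t_1}/t$ and Lemma 12. Since m = 1+κ/2, we get

$$X\le C\varepsilon+C\delta^NX+C\delta^{-\kappa}\varepsilon\Lambda^{1/\alpha}.$$

Choose δ small, and then c₀ small. Then X ≤ 1/2.

*Continuation.* Hypothesis (13) holds at t₁ = 0 and is closed under increasing limits of t₁. On each compact subinterval of the interval of existence we have $\tau^\sigma u^p\le C'S(t)\chi$, with C′ depending on the solution and the subinterval. There, $\|u(t+h)\|_\infty\le\|u(t)\|_\infty+C'h$, and by (4) the quantity $\sup_\Omega U_{t_1}/g$ is Lipschitz in t₁. So the improved bounds extend (13) beyond t₁. It follows that u is global and u ≤ τ^{−m}.

*General domains.* By Lemma 7, after decreasing c₀ the above applies to every Ω_R. The solutions increase with R and are bounded by 1. Their limit solves (12) in Ω.

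If T = ∞, we are done. If T < ∞, then $\tilde u=e^{\lambda t-1}u$ solves the undamped equation with datum (ε/e)χ and source $e^{\alpha(1-\lambda t)}\tau^\sigma\tilde u^p$. It is therefore a supersolution of (1) on (0,T). This proves (3) and Theorem 1. ∎

## 6. Proof of Theorem 2

Here λ = 0. Let X_t be planar Brownian motion with generator Δ. Let θ be its exit time from Ω, and θ_r its hitting time of {|x| = r}. Let ℙ denote its law with initial distribution χ dx/∫χ. By the mean value property, ℙ(θ_r < θ) = ω(r) for r ≥ 2.

**Sufficiency.** We have ℙ(θ > t) ≤ ω(r)+ℙ(θ_r > t) ≤ ω(r)+r²/t. Taking r = t^{1/4}, we get for large t

$$\|S(2t)\chi\|_\infty\le Ct^{-1}\,\mathbb P(\theta>t)\le Ct^{-1}\big(\omega(t^{1/4})+t^{-1/2}\big).$$

Since σ−α = −1, the integral test implies (2).

**Necessity.** Suppose a global solution exists. We may assume ω > 0 everywhere. In D = Ω_R put

$$w=e^{t\Delta_D}\chi,\qquad h(x)=\mathbb P_x(\theta_R<\theta)/\omega(R).$$

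The function h is positive and harmonic in D, with h(0) = 1. By (11) and (5),

$$\int_0^\infty\!\!\int_D\tau^\sigma\,h\,w^p\,dx\,dt\le C_1, \tag{14}$$

with C₁ independent of R. We bound the left side from below, one annulus at a time. Let r = 8^j with j ≥ 1 and 8r < R, and let A_r = {r/2 < |x| < 2r}.

*A lower bound for h.* We use the classical loop argument. Call a closed curve in {r < |x| < 8r} that winds around 0 a *loop*. For x ∈ D ∩ A_r, let ℓ(x) be the ℙ_x-probability that θ_{8r} < θ and the path up to θ_{8r} contains a loop. We claim that

$$h(x)\ge\frac{\ell(x)}{2\omega(r)}. \tag{15}$$

Since $1=\mathbb E_0[h(X_{\theta_r});\theta_r<\theta]$, some z ∈ D with |z| = r has h(z) ≥ 1/ω(r). Let O be the component of {h > 1/(2ω(r))} containing z. If O ⊂ B_{8r}, the strong Markov property at the exit time of O gives h(z) ≤ 1/(2ω(r)), which is false. So O contains a curve joining the circles of radii r and 8r. Every loop meets this curve. Stopping at the hitting time of the curve proves (15).

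*Good scales.* Start free Brownian motion on {|x| = r}. Consider the event that it stays in A_r for time r², and afterwards traces a loop before θ_{8r}. By scaling and rotation invariance, its probability is an absolute constant 4η > 0. Call j *good* if ω(8r) ≥ (1−η)ω(r).

The theorem of Cranston and McConnell [CM] states that Brownian motion in a planar domain, conditioned by any positive harmonic function, has expected lifetime at most an absolute constant times the area. Applied in Ω_r, it gives 𝔼[θ_r | θ_r < θ] ≤ Cr². So there is an absolute constant K with

$$\mathbb P(Kr^2<\theta_r<\theta)\le\eta\,\omega(r).$$

Let j be good. Consider the event that θ_r ≤ Kr², that the path after θ_r behaves as described above, and that θ_{8r} < θ. Its probability is at least (4η−η−η)ω(r) = 2ηω(r).

For 0 ≤ s ≤ r², let F_s be the event that θ_r ≤ Kr², that θ_r+s < θ, and that the path stays in A_r during [θ_r, θ_r+s]. The strong Markov property gives

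$$\mathbb E[\ell(X_{\theta_r+s});F_s]\ge2\eta\,\omega(r).$$

Also ℙ(F_s) ≤ ω(r). With A′ = {x ∈ D ∩ A_r : ℓ(x) ≥ η}, it follows that

$$\mathbb P(F_s,\ X_{\theta_r+s}\in A')\ge\eta\,\omega(r).$$

Integrate over s ∈ [r²/2, r²]:

$$\int_{r^2/2}^{(K+1)r^2}\!\!\int_{A'}w\,dx\,dt\ge c\,r^2\omega(r).$$

The region of integration has measure at most Cr⁴. By Hölder's inequality and (15), the annulus A_r contributes to (14) at least

$$c\,r^{2\sigma}\,\omega(r)^{-1}\,(r^2\omega(r))^p\,r^{-4\alpha}=c\,\omega(r)^\alpha.$$

*Summation.* The annuli are disjoint. Letting R → ∞ shows that the sum of ω(8^j)^α over good j is finite. At every other j, the nonincreasing function ω drops by a factor of at least 1−η. So the sum over those j is bounded by a geometric series. Hence ∑_j ω(8^j)^α < ∞, which is the integral test. ∎

## 7. Applications

Here λ = 0, and constants may depend on Ω.

### Proof of Corollary 3

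Extended by zero, φ is subharmonic in ℝ^N. Hence W(r) ≥ cr^N, and the divergence hypothesis forces α ≤ 2(1+σ)/N.

If N = 2 and α = 1+σ, then

$$\varphi(0)\le\omega(r)\sup_{B_r}\varphi\le C\omega(r)\,r^{-2}W(2r),$$

and Theorem 2 gives the claim.

Otherwise α < 1+σ. Suppose a global solution exists. Theorem 1 and (5) give ∫φ a g^p < ∞. For r ≥ 4 put

$$A=\Omega\cap\{r/2<|x|<4r\},\qquad Y=\int_A\varphi g^p,\qquad W=W(4r).$$

By Hölder's inequality, $\int_A\varphi g^s\le W(Y/W)^{s/p}$ for 0 ≤ s ≤ p.

Exhaust Ω by smooth domains $D_n\Subset\Omega$. Let g_n ≤ g be the Green potential of χ in D_n, and let q = min(p,2). For a cutoff η supported in {r/2 < |x| < 4r}, integration by parts and Δφ = 0 give

$$q(q-1)\int\varphi\eta^2g_n^{q-2}|\nabla g_n|^2=-\int\varphi\big(2\nabla(g_n^q)\cdot\nabla(\eta^2)+g_n^q\Delta(\eta^2)\big).$$

The integrals are over D_n, and they are finite by Hopf's lemma. Young's inequality then gives

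$$\int_{r<|x|<2r}\varphi g_n^{q-2}|\nabla g_n|^2\le Cr^{-2}\int_A\varphi g^q.$$

By the Cauchy–Schwarz inequality and the Hölder bounds with s = q and s = 2−q,

$$\int_{r<|x|<2r}\varphi|\nabla g_n|\le Cr^{-1}W(Y/W)^{1/p}.$$

Now take a cutoff η equal to 1 on B_r and supported in B_{2r}. Green's formula gives

$$\int\chi\varphi=\int_{D_n}\varphi\,(2\nabla g_n\cdot\nabla\eta+g_n\Delta\eta)+\int_{\partial D_n}\eta\varphi\,|\partial_\nu g_n|.$$

The last term tends to 0, because the total flux is ∫χ and ηφ → 0 uniformly on ∂D_n. Hence $c\le r^{-2}W(Y/W)^{1/p}$. This means

$$\int_A\varphi\,a\,g^p\ge c\,r^{2+2\sigma}W(4r)^{-\alpha}.$$

Summing over dyadic r contradicts ∫φ a g^p < ∞. ∎

### Proof of Corollary 4

Put $P_\zeta(f(z))=(1-|z|^2)/|\zeta-z|^2$. By conformal invariance of the Green function, g(f(z)) ≍ 1−|z|. In particular,

$$P_\zeta\,g\le C\quad\text{uniformly in }\zeta. \tag{16}$$

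The stated condition is equivalent to

$$\sup_{|\zeta|=1}\int_\Omega P_\zeta\,a\,g^p\,dx<\infty. \tag{17}$$

By (5), Λ₀ < ∞ implies (17).

For the converse, fix w ∈ 𝔻 and a nearest boundary point ζ. Let B = B(w,(1−|w|)/2). We have

$$G_{\mathbb D}(w,z)=\frac1{4\pi}\log\Big(1+\frac{(1-|w|^2)(1-|z|^2)}{|w-z|^2}\Big).$$

Outside B we have |ζ−z| ≤ 3|w−z|, so $G_{\mathbb D}(w,z)\le C(1-|w|)P_\zeta(f(z))$.

On B, the mean of $G_{\mathbb D}(w,\cdot)$ is bounded, and $(1-|w|)P_\zeta\circ f\asymp1$. By Koebe's distortion theorem, any two values of $((ag^p)\circ f)\,|f'|^2$ on B are comparable. Therefore

$$G(ag^p)(f(w))\le C(1-|w|)\int_\Omega P_\zeta\,a\,g^p\,dx.$$

So (17) implies Λ₀ < ∞, and Theorem 1 applies. ∎

### Proof of Theorem 5(a)

Let Ω^b be the image of the half-plane {Re w > R₀} under F(w) = w/(log w)^b. For large R₀ we have Re F′ > 0, so F is injective. Normalizing the domain to contain B₂ changes only constants.

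We have g(F(w)) ≍ (Re w−R₀)/|w|² and |F′(w)| ≍ (log|w|)^{−b}. For the ζ corresponding to w = ∞, we have P_ζ g ≥ c when |arg w| < π/4 and |w| is large. Together with (16), this shows that for α < 1, condition (17) is equivalent to

$$\int^\infty s^{1-3\alpha}(\log s)^{-2b(1-\alpha)}\,ds<\infty.$$

This holds exactly when α > 2/3, or when α = 2/3 and b > 3/2. The solutions built in Section 5 are bounded by 1, so they are supersolutions for every larger p. This covers p ≥ 2. ∎

### Proof of Theorem 5(b)

The domain is a corridor with a sequence of square rooms. The rooms together make (2) diverge, but each P_ζ gives substantial weight to at most one of them.

**Construction.** Let Σ₀ = ℝ×(−2,2). Given an integer r_k and a length L_k, put

$$c_k=(r_k,2),\qquad Q_k=c_k+(0,L_k)^2,\qquad d_k=(r_k,r_k+1)\times\{2\}.$$

Thus Q_k is a room and d_k is its door. Let $\Sigma_k=\Sigma_{k-1}\cup Q_k\cup d_k$ and Ω = ⋃Σ_k. We require r₁ ≥ 10 and $r_k\ge r_{k-1}+L_{k-1}+10$.

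In all these domains, with uniform constants,

$$g(x)\le Ce^{-c|x_1|}\quad\text{on the corridor and the doors.} \tag{18}$$

Indeed, g is bounded by comparison with the half-plane {x₂ > −2}. To reach B₁, a path must cross every intervening section {j}×(−2,2), j ∈ ℤ. From each section it is killed before reaching the next with probability at least c.

Let y_k = (r_k,0), and define

$$L_k=g_{\Sigma_{k-1}}(y_k)^{-1/2}.$$

By (18), we can choose r_k so large that L_k ≥ 10^k.

The domain Ω is simply connected, and its boundary in the sphere is locally connected. So the Riemann map f extends continuously to the closed disc, with values in the sphere. From now on g = g_Ω, and constants do not depend on k.

**Estimates in a room.** Compare $G_\Omega(\cdot,y_k)$ and $G_{\Sigma_{k-1}}(\cdot,y_k)$. At the point (r_k−2,0), both lie between the Green functions of the strip and of the half-plane, so both are comparable to 1. By the boundary Harnack principle at the flat walls, they are comparable on the section {x₁ = r_k−2}. The two domains coincide to the left of this section, so by the maximum principle the functions are comparable on B₁. Thus $g(y_k)\asymp L_k^{-2}$. Harnack's inequality gives

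$$g(z_k)\asymp L_k^{-2},\qquad z_k=c_k+(2,2).$$

Write ξ = x−c_k. Let Q′_k = Q_k ∩ {|ξ| > 3}, and let x_k be the centre of Q_k.

Suppose h > 0 is harmonic in Q_k and vanishes continuously on $\partial Q_k\setminus\overline{d_k}$. By the boundary Harnack principle, h ≍ h(z_k)ξ₁ξ₂ on the arc {|ξ| = 3}. Compare h from above with the harmonic function ξ₁ξ₂|ξ|⁻⁴ in Q′_k. Compare it from below with $\xi_1\xi_2(|\xi|^{-4}-L_k^{-4})$ in {3 < |ξ| < L_k}. This gives

$$h\le Ch(z_k)|\xi|^{-2}\ \text{ in }Q_k',\qquad h(x_k)\ge c\,h(z_k)L_k^{-2}. \tag{19}$$

**Global existence.** Here α = 1/3. Put $V=ag^\alpha=(g/\rho^2)^{1/3}$, so that the integrand in (17) is (P_ζ g)V.

By (18) and the maximum principle, V is integrable on Ω∖⋃Q′_k. By (19) and ρ ≥ |ξ|,

$$V\le CL_k^{-2/3}|\xi|^{-4/3}\ \text{ in }Q_k',\qquad\text{so}\qquad\int_{Q_k'}V\le C.$$

By (16), each Q′_k therefore contributes at most C to the integral in (17).

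For a given ζ, we have $f(\zeta)\notin\overline{Q_k}$ for all but at most one k. For those k, (19) applies to P_ζ as well as to g. Using (16) at z_k, we get P_ζ g ≤ C|ξ|⁻⁴ in Q′_k. The contribution of Q′_k is then at most $CL_k^{-2/3}$, which is summable. So (17) holds, and global solutions exist.

**Failure of (2).** Suppose (2) holds for some nonzero u₀ ≥ 0. Since S(1)u₀ ≥ cχ, it holds for χ. As ‖S(t)χ‖_∞ is nonincreasing, this forces ‖S(t)χ‖_∞ = o(t⁻³). Hence

$$\|S(t)g\|_\infty\le\int_t^\infty\|S(s)\chi\|_\infty\,ds=o(t^{-2}).$$

Apply (6) at x_k with r = L_k/4 and t = ηL_k². By (19), for fixed η and k → ∞,

$$cL_k^{-4}\le g(x_k)\le o(L_k^{-4})+C\eta L_k^{-4}.$$

This is false for small η. ∎
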